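\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\poscross}[4]{\draw (#1,#4)--(#3,#2);
  \draw[white,line width=5pt,shorten >=6pt,shorten <=6pt] (#1,#2)--(#3,#4);
  \draw (#1,#2)--(#3,#4);}
\newcommand{\negcross}[4]{\draw (#1,#2)--(#3,#4);
  \draw[white,line width=5pt,shorten >=6pt,shorten <=6pt] (#1,#4)--(#3,#2);
  \draw (#1,#4)--(#3,#2);}

\begin{document}

\title[Boundary slopes that are not strongly detected]{A short proof that some boundary slopes\\ are not strongly detected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro and Tillmann found infinitely many hyperbolic pretzel knots with a strict boundary slope that the character variety does not strongly detect. We give a short proof of their theorem which can be checked by hand. The slope is realised by a checkerboard surface, and it is excluded at ideal points by estimating eigenvalues one twist region at a time.
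\end{abstract}
\maketitle

\section{Introduction}

The theory of Culler and Shalen \cite{CS} turns degenerations of $\SL(\mathbb C)$--representations into topology. Each ideal point of a curve in the character variety of a knot exterior $M$ determines a valuation, and hence an action of $\pi_1(M)$ on a tree. To this action one associates essential surfaces in $M$.

We use the terminology of \cite{CT}. A slope is \emph{strongly detected} if there is an ideal point which has an associated surface with that boundary slope, and has no associated closed surface. By \cite{CCGLS}, these are the slopes that can be read from the Newton polygon of the $A$--polynomial. A boundary slope is \emph{strict} when some essential surface realising it is neither a fibre nor a semi-fibre.

Cooper and Long \cite{CL} asked whether a strict boundary slope of a knot in $S^3$ must be strongly detected. Schanuel and Zhang \cite{SZ} showed that this fails for certain graph manifolds, and raised the question for one-cusped hyperbolic manifolds. Chesebro and Tillmann \cite{CT} gave a negative answer to both questions, using the pretzel knots $K_n=(3,5,2n+1,2)$, $n>1$, and the slope $4(n+4)$. Their theorem is the case $q_1=5$, $q_2=2n+1$ of the following.

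\begin{thm}\label{thm:main}
Let $q_1,q_2\ge5$ be odd, let $K$ be the pretzel knot $(3,q_1,q_2,2)$, and let $c=q_1+q_2+5$. Then $K$ is hyperbolic, $2c-6$ is a strict boundary slope of $K$, and this slope is not strongly detected by the character variety of $K$.
\end{thm}

The proof in \cite{CT} compares $K_n$ with a mutant. It runs the algorithm of Hatcher and Oertel \cite{HO} for both knots, and uses results on mutation to reduce to characters that are reducible on a Conway sphere. Those characters are then treated by a case analysis which ends with a large resultant. We know of no other proof in the literature. The argument below needs no mutation, no classification of surfaces and no elimination of variables.

In Section~\ref{sec:surface} we draw a surface with slope $2c-6$, and see that it is incompressible by inspecting two graphs with seven vertices. In Section~\ref{sec:strong} we consider the representation attached to an ideal point. The detected slope turns out to depend only on which of five traces are large: one for each of the four twist regions, and one for the loop that encircles them. Exactly two patterns would give $2c-6$. Both are impossible because the four twist regions close up in a cycle.

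\begin{rem*}
Section~\ref{sec:strong} works over any field with a non-archimedean absolute value. It therefore applies equally to $p$--adic places, and to ideal points in positive characteristic as studied in \cite{GT}. Whether the slope is \emph{weakly} detected, a question posed in \cite{CT}, is not addressed here.
\end{rem*}

\subsection*{Sources}
The knots and the slope are due to Chesebro and Tillmann, and the diagram in Figure~\ref{fig:surface} was suggested by their edgepath system. Lemma~\ref{lem:whitehead} is a form of Whitehead's cut vertex argument \cite{Wh,St}. The use of Chebyshev polynomials in twist regions is standard. Organising a representation around the loop that encircles the tangles is a device used by Chen \cite{Ch1,Ch2}, and the trace formula (R3) below appears in \cite{Ch2} for three-strand pretzel knots.

\section{A checkerboard surface with slope $2c-6$}\label{sec:surface}

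This section proves all of Theorem~\ref{thm:main} except its last assertion.

\subsection{Setup}

Put $q_0=3$ and $q_3=2$, so that $c=\sum q_i$. The tangle $1$ is a crossing whose overstrand runs from south-west to north-east, and the tangle $1/q$ is a column of $q$ such crossings. Figure~\ref{fig:pretzel} shows $K=K(\frac13,\frac1{q_1},\frac1{q_2},\frac12)$, with $T_i$ the column of $q_i$ crossings. Orient $K$ so that both strands run down in $T_0$ and $T_2$, and up in $T_1$ and $T_3$. All $c$ crossings are then positive.

Let $M$ be the exterior of $K$, with standard meridian $\mu$ and longitude $\lambda$. The curve $\mu^r\lambda$ has slope $r$. These conventions give slopes the same signs as in \cite{CT}; taking the mirror image negates every slope.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,thick]
\foreach \n in {0,1,2,3}{
  \draw (2.6*\n,-.15) rectangle (2.6*\n+1.2,1.75);
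  \draw (2.6*\n-1.4,1.6)--(2.6*\n,1.6) node[midway,below]{$a_{\n}$};
  \draw (2.6*\n-1.4,0)--(2.6*\n,0) node[midway,above]{$b_{\n}$};}
\node at (.6,.8){$T_0{\downarrow}$};  \node at (3.2,.8){$T_1{\uparrow}$};
\node at (5.8,.8){$T_2{\downarrow}$}; \node at (8.4,.8){$T_3{\uparrow}$};
\draw (9,1.6)--(9.8,1.6)--(9.8,2.2)--(-1.4,2.2)--(-1.4,1.6);
\draw (9,0)--(9.8,0)--(9.8,-.6)--(-1.4,-.6)--(-1.4,0);
\end{tikzpicture}
\caption{The standard diagram of $K$}\label{fig:pretzel}
\end{figure}

Suppose that a handlebody $H$ is cut into balls by a system of discs $\DD$, and that a simple closed curve $J\subset\partial H$ is transverse to $\partial\DD$. Each ball carries a graph on its boundary. The vertices are the copies of the discs, and the edges are the arcs of $J$.

\begin{lem}\label{lem:whitehead}
If each of these graphs is connected and has no loop and no cut vertex, then $\partial H-J$ is incompressible in $H$.
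\end{lem}

\begin{proof}
Suppose not. Choose a compressing disc $\Delta$ whose boundary meets $\DD$ in as few points as possible, and remove any circles of $\Delta\cap\DD$. If $\Delta$ misses $\DD$, then $\partial\Delta$ lies on one ball and misses its connected graph. It then bounds a disc in $\partial H-J$, which is absurd.

Otherwise an outermost arc of $\Delta\cap\DD$ cuts off an arc $\beta\subset\partial\Delta$ which lies on one ball, has both ends on one vertex $V$, and misses the rest of the graph. Since $V$ is not a cut vertex, one side of $V\cup\beta$ contains no other vertex. Since there are no loops, that side contains no edge either. Pushing $\beta$ across it and through $V$ reduces $\partial\Delta\cap\DD$.
\end{proof}

\subsection{The surface}

Write $\frac13=-\frac23+1$ and $\frac12=1-\frac12$, and flype the two tangles $1$ past the neighbouring columns. This gives
\[
K=K\big(-\tfrac23,\ \tfrac1{q_1},\ 1,\ 1,\ \tfrac1{q_2},\ -\tfrac12\big),
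\]
as drawn in Figure~\ref{fig:surface}. Colour this diagram so that the white regions are $U,W_0,\dots,W_5$, and let $F$ be the black checkerboard surface.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,thick]
\negcross{0.5}{1.2}{1.5}{2}
\negcross{0}{0}{1}{0.8}
\negcross{1}{0}{2}{0.8}
\draw (0.5,1.2)--(0,0.8) (1.5,1.2)--(2,0.8);
\draw (-1,2)--(0.5,2) (1.5,2)--(3,2) (-1,0)--(0,0) (2,0)--(3,0);
\draw[->] (-1,2)--(-0.3,2); \draw[->] (0,0)--(-0.6,0);
\draw (3,-.15) rectangle (4,2.15); \node at (3.5,1){$\frac1{q_1}$};
\poscross{4.8}{0}{5.8}{2}
\poscross{6.4}{0}{7.4}{2}
\draw (8.2,-.15) rectangle (9.2,2.15); \node at (8.7,1){$\frac1{q_2}$};
\negcross{10.2}{1}{11.2}{2}
\negcross{10.2}{0}{11.2}{1}
\foreach \y in {0,2}{\draw (4,\y)--(4.8,\y) (5.8,\y)--(6.4,\y)
  (7.4,\y)--(8.2,\y) (9.2,\y)--(10.2,\y) (11.2,\y)--(12,\y);}
\draw (12,2)--(12,2.6)--(-1,2.6)--(-1,2);
\draw (12,0)--(12,-.6)--(-1,-.6)--(-1,0);
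\node at (-.6,1){$W_0$}; \node at (1,.4){\small$U$}; \node at (2.5,1){$W_1$};
\node at (4.55,1){$W_2$}; \node at (6.1,1){$W_3$}; \node at (7.65,1){$W_4$};
\node at (9.7,1){$W_5$}; \node at (11.8,1){$W_0$};
\end{tikzpicture}
\caption{A second diagram of $K$, with its white regions labelled}\label{fig:surface}
\end{figure}

Let $N$ be a regular neighbourhood in $S^3$ of the union of the closed black regions. Place $K$ on $\partial N$, with the overstrand at each crossing passing over $N$ and the understrand passing under it. Then $N\cap M$ is an $I$--bundle over $F$, and $S=\partial N\cap M$ is the corresponding $\partial I$--bundle.

\begin{pro}\label{pro:surface}
The surface $S$ is essential and has boundary slope $2c-6$. This slope is strict, and $K$ is hyperbolic.
\end{pro}

\begin{proof}
The slope of $S$ is the linking number of $K$ with its push-off into $F$. A crossing contributes twice its sign if the two strands run the same way along the band of $F$, and zero otherwise (compare \cite{GL}). Every band in Figure~\ref{fig:surface} is vertical. Following the knot, one finds that the strands run the same way exactly at the crossings of the four middle tangles, and these crossings are positive. The slope is therefore $2(q_1+q_2+2)=2c-6$.

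Being a $\partial I$--bundle, $S$ is incompressible in $N$. On its other side, the white regions cut the handlebody $H=\overline{S^3-N}$ into an upper and a lower ball. Along an edge of the diagram, $K$ follows the boundary of the adjacent white region. It crosses that boundary once if the edge joins an overcrossing to an undercrossing, and not at all otherwise. So both graphs of Lemma~\ref{lem:whitehead} have the white regions as vertices. The edges of the upper graph are the maximal overpasses, and those of the lower graph are the maximal underpasses.

If the diagram were alternating, each graph would have one edge for each crossing, joining the two white regions beside it:
\[
W_0W_1,\quad W_0U,\quad UW_1,\quad W_1W_2,\quad W_2W_3,\quad W_3W_4,\quad W_4W_5,\quad W_5W_0,
\]
where $W_1W_2$, $W_4W_5$ and $W_5W_0$ occur $q_1$, $q_2$ and $2$ times respectively. The diagram fails to alternate only along the top and bottom edges of $W_1$ and $W_5$. Each such failure splices two edges of one graph.
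\begin{itemize}
\item In both graphs, one $W_4W_5$ and one $W_5W_0$ become $W_4W_0$.
\item In the upper graph, $UW_1$ and one $W_1W_2$ become $UW_2$.
\item In the lower graph, $W_0W_1$ and one $W_1W_2$ become $W_0W_2$.
\end{itemize}
No loop is created, and both graphs retain the path $W_1W_2W_3W_4W_5W_0$. In the lower graph, $W_0UW_1$ completes this path to a cycle through all the vertices. In the upper graph, $W_0W_1$ completes it to a cycle, and the remaining vertex $U$ is joined to both $W_0$ and $W_2$. So both graphs are connected and have no cut vertex, and $S$ is incompressible in $H$ by Lemma~\ref{lem:whitehead}.

Thus $S$ is a connected, two-sided, incompressible surface with $\chi(S)=2\chi(F)=-10$. In a knot exterior, such a surface is essential unless it is a boundary-parallel annulus, so $S$ is essential. It is not a fibre, because its slope is non-zero. It is not a semi-fibre, because a group with cyclic abelianisation cannot map onto the infinite dihedral group.

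Finally, the diagram in Figure~\ref{fig:pretzel} is reduced, prime and alternating. By Menasco's theorem \cite{Me}, a knot with such a diagram is either hyperbolic or a torus knot. A torus knot exterior is Seifert fibred, so each essential surface in it is an annulus, a fibre or a semi-fibre. The surface $S$ is none of these.
\end{proof}

\section{The slope $2c-6$ is not strongly detected}\label{sec:strong}

We use the following standard facts from Culler--Shalen theory (see \cite{CS} and \cite[Chapter~1]{CGLS}). An ideal point gives a representation $\rho\colon\pi_1(M)\to\SL(\F)$, where $\F$ is a field with a non-archimedean absolute value. We may take $\F$ to be algebraically closed. A boundary curve of an associated surface satisfies $|\tr\rho|\le1$. If $|\tr\rho|\le1$ on the whole peripheral subgroup, then there is an associated closed surface.

Let $m$ and $\ell$ be the eigenvalues of $\rho(\mu)$ and $\rho(\lambda)$ on a common eigenvector. If the ideal point strongly detects $2c-6$, then these facts give $|m^{2c-6}\ell|=1$ and $|m|\ne1$. Changing the eigenvector if necessary, we have $|m|>1$. So it suffices to prove that
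\[
L=m^{2c}\ell\quad\text{satisfies}\quad |L|\ne|m|^6\quad\text{whenever }|m|>1.
\]

From now on $\rho$ is any representation with $|m|>1$, and we identify group elements with their images. Put $t=m+m^{-1}$ and $\delta=m-m^{-1}$, so that $|t|=|\delta|=|m|$ and $t^2=\delta^2+4$.

\subsection{Two lemmata}

A matrix $x\in\SL(\F)$ of trace $t$, with a chosen $m$--eigenvector $v$, can be written as $x=m^{-1}+v\phi$ for a unique row vector $\phi$, and $\phi(v)=\delta$. If $x'=m^{-1}+v'\phi'$ is another such matrix, then
\begin{equation}\label{eq:basic}
\begin{gathered}
\tr(xx')+\tr(x^{-1}x')=t^2,\qquad \det(x-x')=2-\tr(x^{-1}x'),\\
\phi(v')\,\phi'(v)=\tr(xx')-2.
\end{gathered}
\end{equation}
Define polynomials in $z$ by $[0]=0$, $[1]=1$ and $[j+1]=z[j]-[j-1]$. For $j\geq1$, the polynomial $[j]$ is monic of degree $j-1$, is even or odd, and satisfies $[j+1][j-1]=[j]^2-1$. Hence $|[j]|\le1$ if $|z|\le1$, and $|[j]|=|z|^{j-1}$ if $|z|>1$.

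The first lemma describes one twist region.

\begin{lem}\label{lem:twist}
Let $x_j=m^{-1}+v_j\phi_j$, $j=0,1$, be as above, and let $z^2=2-\tr(x_1x_0)$. For $j\ge1$ put
\[
x_{j+1}=x_jx_{j-1}x_j^{-1},\qquad v_{j+1}=-m\,x_jv_{j-1}.
\]
Then for $q\ge1$ and $0\le k\le q$:
\begin{enumerate}
\item[(a)] $\tr(x_qx_k^{-1})=2+(\delta^2+z^2)[q-k]^2$;
\item[(b)] $\det(v_q,v_{q+1})=\det(v_0,v_1)$;
\item[(c)] $\phi_0(v_q)\,\phi_1(v_{q+1})=\big(m[q+1]+m^{-1}[q-1]\big)^2$;
\item[(d)] if $x_q=x_0$ and $z[q]\ne0$, then $x_1=x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The right-hand sides of (a)--(c) are even in $z$. So these are polynomial identities on the irreducible variety of all $(v_0,\phi_0,v_1,\phi_1)$ with $\phi_0(v_0)=\phi_1(v_1)=\delta$, and we may assume $z\ne0$.

The product $h=x_{j+1}x_j$ is independent of $j$, and so $x_{j+2}=hx_jh^{-1}$ and $v_{j+2}=-hv_j$. Put $w=(1-h)/z$. The Cayley--Hamilton theorem gives
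\[
\det w=1,\qquad \tr w=z,\qquad w^2=-h,\qquad w^j=[j]w-[j-1].
\]
It also gives $wx_0=x_1w$, since both sides equal $(x_0+x_1-th)/z$. Rescaling $v_1$ does not affect the claims, so we may take $v_1=wv_0$. Then $x_j=w^jx_0w^{-j}$ and $v_j=w^jv_0$ for all $j$, and (b) and (d) follow. Next,
\[
\det(x_j-x_0)=\det(w^jx_0-x_0w^j)=[j]^2\det(x_1-x_0)=-[j]^2(\delta^2+z^2).
\]
Taking $j=q-k$ and conjugating by $w^k$ gives (a).

For (c), compare $v_2=-v_0-m\phi_1(v_0)v_1$ with $v_2=zv_1-v_0$. This gives $\phi_1(v_0)=-z/m$, and so $\phi_0(v_1)=mz$ by \eqref{eq:basic}. As $\phi_1=\phi_0w^{-1}$, both factors in (c) equal
\[
\phi_0(w^qv_0)=[q]\,mz-[q-1]\,\delta=m[q+1]+m^{-1}[q-1].\qedhere
\]
\end{proof}

We now assemble the four twist regions of Figure~\ref{fig:pretzel}, with indices taken modulo $4$. All crossings are positive, so we may choose the Wirtinger generators so that passing under $x$ replaces $y$ by $xyx^{-1}$. The generators passed under during one trip around $K$, multiplied from right to left, then give the blackboard longitude $\mu^c\lambda$. The arcs of $T_i$ form a sequence as in Lemma~\ref{lem:twist}, with $q=q_i$ and
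\[
(x_0,x_1,x_q,x_{q+1})=
\begin{cases}
(a_i,\ a_{i+1},\ b_i,\ b_{i+1})&\text{if $i$ is even,}\\
(b_{i+1},\ b_i,\ a_{i+1},\ a_i)&\text{if $i$ is odd.}
\end{cases}
\]
Let $z_i^2=2-\tr(a_ia_{i+1})$. Brackets attached to $T_i$ are evaluated at $z_i$.

The relations $x_1x_0=x_{q+1}x_q$ say that
\[
b_0a_0^{-1}=b_1^{-1}a_1=b_2a_2^{-1}=b_3^{-1}a_3 .
\]
Call this element $g$, and let $\tau=\tr g$. Put $u_i=a_i^{(-1)^i}$, so that $gu_i=b_i^{(-1)^i}$. By \eqref{eq:basic} and Lemma~\ref{lem:twist}(a) with $k=0$ and $k=1$, we have for every $i$:
\begin{itemize}
\item[(R1)] $\tr u_i=\tr(gu_i)=t$;
\item[(R2)] $\det(u_i-u_{i+1})=z_i^2$;
\item[(R3)] $\tau-2=(\delta^2+z_i^2)[q_i]^2$;
\item[(R4)] $\tr(gu_iu_{i+1})-2=(\delta^2+z_i^2)[q_i-1]^2$.
\end{itemize}

Choose $m$--eigenvectors $A_i$ of $a_i$ and $B_i$ of $b_i$. In $T_i$, let $v_0,v_1$ be the chosen vectors on the two incoming arcs. Then $v_q,v_{q+1}$ are multiples of the chosen vectors on the two outgoing arcs. Let $L_i$ be the product of the two multipliers.

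\begin{lem}\label{lem:longitude}
Let $P_i=m[q_i+1]+m^{-1}[q_i-1]$. Then
\[
L=\pm L_0L_1L_2L_3\qquad\text{and}\qquad (t^2-2-\tau)^4\,L=\pm(P_0P_1P_2P_3)^2 .
\]
\end{lem}

\begin{proof}
Carry an $m$--eigenvector once around $K$, applying $-mx$ whenever it passes under $x$. It is multiplied by $L_0L_1L_2L_3$. The total map applied is $(-m)^c\mu^c\lambda$, which multiplies it by $\pm L$. This proves the first formula.

Write $a_j=m^{-1}+A_jA_j^*$ and $b_j=m^{-1}+B_jB_j^*$. By Lemma~\ref{lem:twist}(c), $P_i^2/L_i$ equals $A_i^*(B_i)\,A_{i+1}^*(B_{i+1})$ if $i$ is even, and $B_i^*(A_i)\,B_{i+1}^*(A_{i+1})$ if $i$ is odd. Multiply these four expressions. By \eqref{eq:basic}, each index $j$ contributes $A_j^*(B_j)\,B_j^*(A_j)=\tr(a_jb_j)-2=t^2-2-\tau$.
\end{proof}

\subsection{Estimates}

Call $T_i$ \emph{large} if $|z_i|>1$, and \emph{small} otherwise. Two facts follow from (R3):
\begin{itemize}
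\item[(F1)] If some $T_i$ is small, then $|\tau|\le|m|^2$.
\item[(F2)] If $|\tau|\le|m|^2$ and $T_i$ is large, then $|\delta^2+z_i^2|<|m|^2$, and so $|z_i|=|m|$.
\end{itemize}

When $\tau\ne\pm2$, conjugate so that $g=\operatorname{diag}(\kappa,\kappa^{-1})$ with $|\kappa|\ge1$. Then (R1) and $\det u_i=1$ give
\[
u_i=\begin{pmatrix}\alpha&\beta_i\\ \gamma_i&\kappa\alpha\end{pmatrix},\qquad
\alpha=\frac t{1+\kappa},\qquad
\beta_i\gamma_i=\nu:=\frac{t^2-2-\tau}{\tau+2}.
\]
Put $e_i=\beta_i\gamma_{i+1}$ and $f_i=\gamma_i\beta_{i+1}$, so that $e_if_i=\nu^2$. Relations (R2) and (R4) become
\begin{align}
e_i+f_i-2\nu&=z_i^2,\label{eq:sum}\\
\kappa e_i+\kappa^{-1}f_i+2\nu&=(\delta^2+z_i^2)[q_i-1]^2.\label{eq:weighted}
\end{align}

\begin{pro}\label{pro:main}
If $|m|>1$, then $|L|\ne|m|^6$. Consequently the slope $2c-6$ is not strongly detected.
\end{pro}

\begin{proof}
There are two cases, according to the size of $\tau$.

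\medskip
\noindent{\bf Case 1}\quad $|\tau|\ge|m|^2$.

\smallskip
Here $|\kappa|=|\tau|$ and $|\nu|\le1$. We first show that at most one $T_i$ is large. The right-hand side of \eqref{eq:weighted} has absolute value at most $|m|^2$ if $T_i$ is small, and at most $|\tau-2|$ if $T_i$ is large, by (R3). Either way it is at most $|\kappa|$. If $|e_i|>1$, then $|f_i|<1$, and the left-hand side has absolute value $|\kappa e_i|>|\kappa|$. Hence $|e_i|\le1$ for every $i$. By \eqref{eq:sum}, $|f_i|>1$ whenever $T_i$ is large. On the other hand,
\[
f_if_{i+1}=\nu\gamma_i\beta_{i+2}=e_{i+2}e_{i+3}
\qquad\text{and}\qquad
f_if_{i+2}=e_{i+1}e_{i+3}.
\]
So no two of the $T_i$ are large. In particular $|\tau|=|m|^2$, by (F1).

We now compute $|L|$. Let $s=\kappa\alpha-m^{-1}$, so that $|s|=|m|$. As eigenvectors, take the following columns of $a_i-m^{-1}$ and $b_i-m^{-1}$:
\[
\begin{array}{lll}
A_i=(\beta_i,\ s), & B_i=(s,\ \gamma_i/\kappa) & \text{if $i$ is even,}\\[2pt]
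A_i=(s,\ -\gamma_i), & B_i=(-\kappa\beta_i,\ s) & \text{if $i$ is odd.}
\end{array}
\]
For either parity, Lemma~\ref{lem:twist}(b) reads $L_i(s^2+f_i)=-(s^2+e_i)$. The equation $\det(u_i-m^{-1})=0$ says that $s^2+\nu=s\delta$, so \eqref{eq:sum} gives
\[
(s^2+e_i)(s^2+f_i)=(s^2+\nu)^2+s^2z_i^2=s^2(\delta^2+z_i^2).
\]
Since $|s^2+e_i|=|m|^2$, we obtain $|L_i|=|m|^2/|\delta^2+z_i^2|$. This equals $1$ if $T_i$ is small. By (R3) and (F2), it equals $|m|^{2q_i-2}$ if $T_i$ is large. So $|L|$ is $1$ or $|m|^{2q_i-2}$ for some $i$. No $q_i$ equals $4$, and therefore $|L|\ne|m|^6$.

\medskip
\noindent{\bf Case 2}\quad $|\tau|<|m|^2$.

\smallskip
If $T_i$ is large, then $|P_i|=|m|^{q_i+1}$ by (F2). If $T_i$ is small, then $|[q_i]|<1$ by (R3). In that case $[q_i+1][q_i-1]=[q_i]^2-1$ forces $|[q_i+1]|=1$, and so $|P_i|=|m|$. Since $|t^2-2-\tau|=|m|^2$, Lemma~\ref{lem:longitude} gives
\[
|L|=\prod_{T_i\text{ large}}|m|^{2q_i}.
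\]
This equals $|m|^6$ only if $T_0$ is large and $T_1,T_2,T_3$ are small. We assume so, and reach a contradiction for each Jordan form of $g$.

\begin{itemize}
\item Subcase A\quad $\tau\ne\pm2$.

Now $|\nu|>1$. With $\theta_i=\beta_{i+1}/\beta_i$, equation \eqref{eq:sum} reads $z_i^2=\nu(\theta_i-1)^2/\theta_i$. If $|\theta_i|\neq1$, then $|z_i^2|>|\nu|$. So $T_i$ is small exactly when $\theta_i$ lies in the multiplicative group $\{\theta:|\theta-1|^2\le|\nu|^{-1}\}$. As $\theta_0\theta_1\theta_2\theta_3=1$, the region $T_0$ is small too.

\smallskip
\item Subcase B\quad $g=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

By (R1), all the $u_i$ have the same trace and the same lower left entry. If $\alpha_i$ is the upper left entry of $u_i$, then (R2) gives $z_i^2=-(\alpha_i-\alpha_{i+1})^2$. By the ultrametric inequality, $T_0$ is small too.

\smallskip
\item Subcase C\quad $g=\pm1$.

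By (R1) we have $g=1$, so $x_q=x_0$ in every region. In $T_0$, Lemma~\ref{lem:twist}(d) gives $a_1=a_0$. In $T_3$, where $q=2$, the equation says that $a_3$ commutes with $a_0$, so $a_3=a_0^{\pm1}$. Since $T_3$ is small, $a_3=a_0^{-1}=a_1^{-1}$. Now \eqref{eq:basic} gives
\[
t^2=\tr(a_1a_2)+\tr(a_3a_2)=4-z_1^2-z_2^2 ,
\]
which is impossible because $|t|>1$ while $T_1$ and $T_2$ are small.\qedhere
\end{itemize}
\end{proof}

Propositions~\ref{pro:surface} and~\ref{pro:main} together prove Theorem~\ref{thm:main}.

\end{document}
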